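\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up and notation}
\numberwithin{equation}{theorem}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathcal T}

\title[Non-abelian canonical covers of degree $8$]{Non-abelian canonical covers of degree $8$ and jumping loci of the canonical degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct canonical covers $\pi:X\longrightarrow W$ of unbounded geometric genus by translating a double cover of an elliptic surface by sections of large height.
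\begin{enumerate}
\item Smooth rational normal scrolls have canonical covers of degree $8$ that are dihedral, and others that are not Galois. They exist with $q=0$ for every $p_g\ge5$, and with $q=2$ whenever $p_g\ge5$ is a sum of two squares.
\item For large $p_g$, the regular ones lie on more than $p_g^2/1100$ irreducible components of the moduli space, each of dimension $10$. On each of these the canonical degree is generically $4$ and jumps to $8$.
\item Exactly eight groups occur for Galois canonical covers of smooth surfaces of minimal degree with unbounded $p_g$.
\item There are canonical covers of degree $4$ of an Enriques surface with unbounded $p_g$, so Beauville's bound for non-ruled canonical images is attained.
\end{enumerate}
\end{abstract}
\maketitle

\section*{Introduction}

This article shows that canonical covers of degree $8$ of surfaces of minimal degree are far more abundant than the abelian ones. The number of their families with a given geometric genus tends to infinity, and they produce loci of the moduli space where the degree of the canonical map jumps.

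\smallskip
\noindent{\bf Canonical covers of high degree.}

\noindent Suppose that the canonical map of a surface of general type is generically finite of degree $n$ and that $p_g$ is large. Beauville \cite{Be} proved that $n\le9$, and that $n\le4$ if the image is not ruled (see also \cite[Section 2]{MP}). Xiao \cite{Xi} lowered the first bound to $8$ and proved that $q\le3$ if $n=8$. Unbounded families with $n=8$ are due to Beauville \cite{Be}, with $q=3$, and to Nguyen Bin \cite{Bin1,Bin2}, with $q=0,1$.

Following the work of Horikawa \cite{Ho} in degree $2$ and of Gallego and Purnaprajna \cite{GP} in degree $4$, Doroth\'ee and Gallego \cite{DG} classified the abelian canonical covers of degree at most $8$ of smooth surfaces of minimal degree. In degree $8$ their list has a bounded number of families for each $p_g$, and $q$ is $0$, $1$ or $3$. It is natural to ask how much of this survives without the abelian hypothesis.

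One of their motivations is the search for analogues of the hyperelliptic locus of the moduli space of curves. Components on which the canonical degree jumps from $1$ to $2$ appear in \cite{GGP}, and components on which it jumps from $2$ to $4$ in \cite{BGMR}.

\smallskip
\noindent{\bf Results on canonical covers of surfaces of minimal degree.}

\noindent In Theorem~\ref{thm.eight} we attach canonical covers of degree $8$ with $p_g=p\ge5$ to each vector of square $2p$ in the lattice $D_6$ (then $q=0$) or $A_1\oplus A_1$ (then $q=2$). Thus every irregularity allowed by Xiao's bound occurs with unbounded $p_g$. The covers are dihedral or not Galois. This lets us list the groups of all Galois canonical covers of smooth surfaces of minimal degree with unbounded $p_g$ (Theorem~\ref{thm.groups}).

\smallskip
\noindent{\bf Invariants and moduli.}

\noindent Our main result is Theorem~\ref{thm.moduli}. For large $p$, each way of writing $2p$ as an unordered sum of six squares gives its own irreducible component of the moduli space of surfaces with $K^2=8p-16$ and $\chi=p+1$. This component has dimension $10$, its general member has canonical degree $4$, and it contains canonical covers of degree $8$ of a scroll. Consequently a list of all canonical covers of degree $8$ with $p_g=p$ must contain more than $p^2/1100$ families. We know of no earlier unbounded sequence of components on which the canonical degree jumps to a value greater than $4$. Table~\ref{table} collects the invariants of our covers.

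\begin{table}[ht]
\caption{The canonical covers constructed in this article.}\label{table}
\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$&group&$W$&$p_g$&$q$&$K^2$\\ \hline\hline
$8$&dihedral, or not Galois&scroll&any $p\ge5$&$0$&$8p_g-16$\\ \hline
$8$&dihedral, or not Galois&scroll&$a^2+b^2\ge5$&$2$&$8p_g-16$\\ \hline
$6$&$S_3$&scroll&$3m-2$, $m\ge3$&$2$&$6p_g-12$\\ \hline
$4$&$\ZZ_2^2$&Enriques&unbounded&$0$&$8p_g-8$\\ \hline
$4$&$\ZZ_2^2$&bielliptic&$2m^2$, $m\ge3$&$1$&$8p_g$\\ \hline
\end{tabular}
\end{table}

\noindent{\bf Covers of non-ruled surfaces.}

\noindent The same construction gives quadruple canonical covers of an Enriques surface with unbounded $p_g$ (Theorem~\ref{thm.Enriques}). We also show that canonical maps with group $\ZZ_2^2$ and unbounded $p_g$ can have an image of Kodaira dimension $1$, but not an image of general type with $p_g=0$ (Proposition~\ref{prop.other}).

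\smallskip
\noindent{\bf The method and its limits.}

\noindent In the examples of \cite{Be} and \cite{DG}, $p_g$ grows because more and more fibers of a pencil are added to a branch divisor. We keep one double cover fixed and take its fiber product with its transform under an automorphism. Fiber products of two double covers of a K3 surface were used, for other purposes, by Bogomolov and Tschinkel \cite{BT} and by Roulleau and Sarti \cite{RS}. For bidouble covers and their deformations we rely on Catanese \cite{Ca} and Pardini \cite{Pa}.

We do not classify all canonical covers of degree $8$, and we do not settle the question on odd canonical degrees discussed in \cite{MP,MPP}.

\section{Bidouble covers with two quotients of geometric genus zero}

We work over $\CC$. Surfaces are projective, a $(-2)$-curve is a smooth rational curve of self-intersection $-2$, and line bundles are often written additively. We use the definition of \cite{DG}, with the added requirement that the singularities be canonical.

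\begin{definition}
Let $W$ be a smooth surface embedded by a complete linear series. Let $X$ be a surface with at most canonical singularities and with $\omega_X$ ample and base-point-free. A morphism $\pi:X\longrightarrow W$ is a \emph{canonical cover} if its composition with the embedding of $W$ is the canonical morphism of $X$.
\end{definition}

\begin{setup}\label{setup.bidouble}
Let $Y$ be a smooth surface with $p_g(Y)=0$. Let $N=N_1+\dots+N_k$, $k\ge0$, be a sum of disjoint $(-2)$-curves, and let $Y\longrightarrow\overline Y$ be their contraction. Let $C,C'$ be nonempty smooth curves, possibly disconnected, disjoint from $N$ and without common components. Let $L,L'$ be line bundles with
\[
2L\sim C+N,\qquad 2L'\sim C'+N,\qquad h^0(K_Y+L)=h^0(K_Y+L')=0 .
\]
Put $L''=L+L'-N$ and $M=K_Y+L''$. These data define a cover $\widetilde\gamma:\widetilde X\longrightarrow Y$ with group $G=\ZZ_2^2$, branch divisors $C,C',N$ and
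\[
\widetilde\gamma_*\OO_{\widetilde X}=\OO_Y\oplus\OO_Y(-L)\oplus\OO_Y(-L')\oplus\OO_Y(-L'')
\]
(see \cite{Ca,Pa}). We call $\sigma_N\in G$ the inertia element of $N$, and $\gamma:X\longrightarrow\overline Y$ the normalization of $\overline Y$ in $\CC(\widetilde X)$.
\end{setup}

\begin{prop}\label{prop.bidouble}
In Set-up~\ref{setup.bidouble}:
\begin{enumerate}
\item $X$ has at most canonical singularities, and it is smooth if $C$ and $C'$ meet transversally. The map $\widetilde X\longrightarrow X$ is the blow-up of $2k$ smooth points.
\item $M$ descends to a line bundle on $\overline Y$, $\omega_X=\gamma^*M$ and $H^0(\omega_X)=\gamma^*H^0(M)$.
\item $K_X^2=4M^2$ and $q(X)=q(Y)+h^1(K_Y+L)+h^1(K_Y+L')+h^1(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
Over a point where $C$ and $C'$ have contact of order $m$, the cover is given by $u^2=x$, $w^2=x-y^m$. This is smooth if $m=1$ and an $A_{m-1}$ point otherwise. Elsewhere $\widetilde X$ is smooth. Over a tubular neighborhood of $N_i$, which is simply connected, $\widetilde X$ consists of two copies of the double cover branched along $N_i$. So two disjoint $(-1)$-curves lie over $N_i$, and (1) follows.

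Since $M\cdot N_i=0$ and nodes are rational singularities, $M$ descends. The double cover of $Y$ given by $2L''\sim C+C'$ has the pull-back of $M$ as dualizing sheaf. The only curves along which $\widetilde X$ ramifies over it are the $(-1)$-curves above, so $\omega_X=\gamma^*M$. The remaining claims follow from the splitting of $\widetilde\gamma_*\omega_{\widetilde X}$ as the sum of $K_Y$, $K_Y+L$, $K_Y+L'$ and $M$.
\end{proof}

\section{Background on rational elliptic surfaces}

\begin{setup}\label{setup.elliptic}
In Sections 2 to 4, $k$ is $2$ or $6$, and $f:Y\longrightarrow\PP^1$ is a relatively minimal rational elliptic surface with zero section $O$. Its singular fibers are $k$ of type $I_2$ and $12-2k$ of type $I_1$. Such surfaces exist by \cite{Pe}, and they are not isotrivial.
\begin{enumerate}
\item $F\sim-K_Y$ is a fiber. The reducible fibers are $N_i+\Theta_i$, where $N_i$ is the component that meets $O$, and $N=\sum N_i$.
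\item $\Lambda$ is the group of sections that meet every $N_i$. For $P\in\Lambda$, the translation $t_P$ is an automorphism of $Y$ that preserves each $N_i$.
\item For $P\in\Lambda$ we put $p(P)=P\cdot O+1$ and $v_P=P-O-p(P)F$, so that $v_P^2=-2p(P)$.
\end{enumerate}
\end{setup}

We need the following facts from the theory of Mordell--Weil lattices \cite{Sh,OS}.

\begin{theorem}\label{thm.MW}
The map $P\mapsto v_P$ is an isomorphism from $\Lambda$ onto the orthogonal complement of $O,F,N_1,\dots,N_k$ in $\operatorname{Pic}Y$. Endow $\Lambda$ with the quadratic form $2p(P)$.
\begin{enumerate}
\item If $k=2$, then $\Lambda\simeq D_6=\{x\in\ZZ^6:\sum x_i\text{ even}\}$ and the Mordell--Weil group is $D_6^*$. In particular $\Lambda$ has index $4$ in it, so some section is disjoint from $N$.
\item If $k=6$, then $\Lambda\simeq A_1\oplus A_1$. There are three sections $T_1,T_2,T_3$ of order $2$. They are pairwise disjoint, and each meets exactly two of the $N_i$.
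\end{enumerate}
\end{theorem}

In case (2) the $T_j$ add up to zero, so each $N_i$ meets an odd number of them, hence exactly one. We number the fibers so that $T_j$ meets $N_{2j-1}$ and $N_{2j}$. If $k=2$ we put $T_1=O$. In both cases let
\[
\Gamma=2T_1+N_1+N_2 .
\]

\begin{lemma}\label{lemma.conic}
\begin{enumerate}
\item $|\Gamma|$ is a base-point-free pencil of rational curves, with $\Gamma\cdot F=2$ and $\Gamma\cdot N_i=0$.
\item There is a line bundle $L$ with $2L\sim\Gamma+N$. It satisfies $h^0(K_Y+L)=0$ and $h^1(K_Y+L)=(k-2)/4$.
\item $t_P(\Gamma)\sim\Gamma+2v_P+2p(P)F$ for all $P\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $\Gamma$ has degree $0$ on $T_1$ and on every $N_i$. So it is nef, with $\Gamma^2=0$ and $K_Y\cdot\Gamma=-2$. On a rational surface such a divisor is a fiber of a ruling, which proves (1).

If $k=2$, take $L=O+N$. If $k=6$, the three divisors $2T_j+N_{2j-1}+N_{2j}$ are disjoint, so they are fibers of the same ruling, and we take $L=2\Gamma-T_1-T_2-T_3$. We have $(K_Y+L)\cdot\Gamma=-2$, so $h^0(K_Y+L)=0$. Also $h^2(K_Y+L)=h^0(-L)=0$. Since $L^2=-k/2$ and $K_Y\cdot L=-1$, Riemann--Roch gives (2).

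The divisor $t_P(T_1)-T_1-v_P$ is trivial on the generic fiber and orthogonal to the $N_i$, so it is equivalent to a multiple of $F$. Hence $t_P(\Gamma)\sim\Gamma+2v_P+jF$ for some $j$. The class of $2T_1$ is a combination of $O$, $F$ and the $N_i$, so $\Gamma\cdot v_P=0$. Now $t_P(\Gamma)^2=0$ gives $j=2p(P)$.
\end{proof}

\section{Canonical covers of rational normal scrolls}

\subsection{Covers of degree $8$}\

\noindent Let $P\in\Lambda$ be nonzero and let $C\in|\Gamma|$ and $C'\in|t_P(\Gamma)|$ be smooth curves. With $L'=t_{P*}L$, Lemma~\ref{lemma.conic} puts us in Set-up~\ref{setup.bidouble}. We write $X=X(P,C,C')$ for the resulting surface.

\begin{theorem}\label{thm.eight}
Assume $p=p(P)\ge5$.
\begin{enumerate}
\item There is a canonical cover $\pi:X\longrightarrow W$ of degree $8$ of a smooth rational normal scroll, and
\[
p_g(X)=p,\qquad K_X^2=8p-16,\qquad q(X)=(k-2)/2 .
\]
If $C'$ is general, then $X$ is smooth.
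\item Given $C$, there is exactly one $C'$ for which $\pi$ is Galois, and then its group is dihedral. For every other $C'$, $\operatorname{Aut}(X/W)=G$.
\item If $k=2$, every integer $p\ge5$ occurs. If $k=6$, every sum of two squares $p\ge5$ occurs.
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove (1). Since $2L''\sim C+C'$, Lemma~\ref{lemma.conic} (3) gives
\[
M\sim\Gamma+v_P+(p-1)F,\qquad M\cdot F=2,\qquad M^2=2p-4,\qquad\chi(M)=p .
\]
The fibers of $\overline Y\longrightarrow\PP^1$ are integral curves of arithmetic genus $1$, and $M$ is a line bundle of degree $2$ on them. Hence $R^1f_*M=0$, and $M$ defines a finite double cover $\rho:\overline Y\longrightarrow W=\PP(f_*M)$ with $\rho^*\OO_W(1)=M$. Write $f_*M=\OO(a)\oplus\OO(b)$, with $a\ge b$ and $a+b=p-2$. We claim that
\begin{equation}\label{eq.b}
b\ge p/2-2 .
\end{equation}

For a divisor $E$ let $\overline E=E+\frac12\sum(E\cdot N_i)N_i$ be its projection to the orthogonal complement of the $N_i$. Then $\overline N_i=0$ and $\overline\Theta_i\equiv F$. If $E,E'$ are horizontal irreducible curves, possibly equal, then $\overline E\cdot\overline{E'}\ge E\cdot E'$, and $E^2\ge-1$ by adjunction. Take $D\in|M-aF|$. Then $D=\overline D\equiv\sum m_j\overline E_j+cF$, where the $E_j$ are the horizontal components of $D$, $\sum m_j\le2$ and $c\ge0$. Therefore
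\[
2p-4-4a=D^2\ge-\textstyle\sum m_j^2\ge-4 ,
\]
so $a\le p/2$, which is \eqref{eq.b}.

Thus $b\ge1$. So $\OO_W(1)$ embeds $W$ as a smooth rational normal scroll, $h^0(M)=h^0(\OO_W(1))=p$ and $h^1(M)=0$. Part (1), with $\pi=\rho\circ\gamma$, now follows from Proposition~\ref{prop.bidouble}, Lemma~\ref{lemma.conic} (2) and Bertini's theorem.

\smallskip
Now we prove (2). Let $\iota$ be the involution of $\rho$. It lifts to $Y$ and preserves $N$. The divisor $C+\iota(C)$ is pulled back from $W$ and has degree $4$ on $F$. Since $2M\sim C+C'-2F$, it follows that $\iota(C)\sim C'+jF$ for some $j$, and taking squares gives $j=0$. So $\iota(C)$ is a smooth member of $|t_P(\Gamma)|$. In particular $\iota(C)\ne C$.

If $\pi$ is Galois, then $\iota$ lifts to $X$ and so preserves $C+C'$. Hence $C'=\iota(C)$. Conversely, if $C'=\iota(C)$, then $L'=\iota^*L$ and $\CC(X)=\CC(Y)(\sqrt\phi,\sqrt{\iota^*\phi})$ for some $\phi\in\CC(Y)$. This field is Galois over $\CC(W)$, and a lift of $\iota$ exchanges two quadratic extensions of $\CC(Y)$. So the group is non-abelian of order $8$ and contains $\ZZ_2^2$, hence it is dihedral. If $\pi$ is not Galois, then $\operatorname{Aut}(X/W)$ contains $G$ and has order less than $8$, so it equals $G$.

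\smallskip
Part (3) follows from Theorem~\ref{thm.MW}, because $2p$ is a sum of six squares and every vector of $\ZZ^6$ of even square lies in $D_6$.
\end{proof}

\subsection{The groups of Galois canonical covers}

\begin{theorem}\label{thm.groups}
A group is the group of Galois canonical covers of smooth surfaces of minimal degree with arbitrarily large $p_g$ if and only if it is dihedral of order $8$ or one of
\[
\ZZ_2,\quad\ZZ_4,\quad\ZZ_2^2,\quad\ZZ_6,\quad S_3,\quad\ZZ_2^3,\quad\ZZ_2\times\ZZ_4 .
\]
\end{theorem}

\begin{proof}
Let $\pi:X\longrightarrow W$ be such a cover, of degree $n$, with $p_g\ge30$. Then $W$ is a scroll, and the Bogomolov--Miyaoka--Yau inequality $n(p_g-2)\le9(p_g+1)$ gives $n\le9$. The pull-back of a ruling has square $0$ and canonical degree $n$, so $n$ is even by adjunction. The only group of order $2$, $4$, $6$ or $8$ missing from the list is the quaternion group.

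The group of $\pi$ acts on $H^0(\omega_X)$ by a character. At a general point of a ramification curve, the inertia group acts faithfully on the fiber of $\omega_X$. As $\omega_X$ is base-point-free, the character is injective on the inertia group. No character of the quaternion group is injective on a nontrivial subgroup. So a quaternion cover would be unramified in codimension $1$, hence \'etale, which is impossible because $W$ is simply connected.

\smallskip
The abelian groups in the list occur by \cite{Ho}, \cite{GP} and \cite{DG}, and the dihedral group occurs by Theorem~\ref{thm.eight}. For $S_3$ we use Beauville's method of generating pairs (see \cite[Section 3.1]{MP}). Let $E$ be an elliptic curve and let $A\subset E^3$ be the kernel of the sum. Then $A/S_3=\PP^2$, and the pull-back $H$ of a line has $H^2=6$ and $h^0(H)=3$. For $m\ge3$ let $W\subset\PP^2\times\PP^1$ be a general divisor of bidegree $(1,m)$, and let $X\subset A\times\PP^1$ be its preimage. Then $X$ is smooth and connected, and $\omega_X$ is the pull-back of $\OO_W(1,m-2)$, which embeds $W$ as a scroll. The restriction sequences on the two threefolds give
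\[
h^0(\omega_X)=3(m-1)+1=h^0(\OO_W(1,m-2)) .
\]
So $X\longrightarrow W$ is a canonical cover with group $S_3$.
\end{proof}

\section{Deformations and moduli}

In this section $k=2$. We fix a very general pair $(C,C_1)\in|\Gamma|\times|\Gamma|$ and put $X_P=X(P,C,t_P(C_1))$. Then $C$ and $C_1$ are transversal to the singular fibers. Since $\Lambda$ is countable, for every $P$ with $p(P)\ge5$ the surface $X_P$ is smooth and its canonical cover is not Galois. ``Almost all'' means all but finitely many.

\subsection{A vanishing theorem for sections of large height}

\begin{lemma}\label{lemma.height}
Let $\{\mathcal G_s\}_{s\in S}$ be a family of vector bundles on $Y$, parametrized by a variety $S$, each of them ample on a general fiber of $f$. Let $c\in\ZZ$. Then, for almost all $P\in\Lambda$ and all $s\in S$, every line bundle quotient of $\mathcal G_s|_P$ has degree greater than $c$.
\end{lemma}

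\begin{proof}
For a single bundle $\mathcal G$ there are $m,l>0$ such that $\operatorname{Sym}^m\mathcal G\otimes\OO_Y(lF-O)$ is globally generated outside finitely many fibers. A line bundle quotient of $\mathcal G|_P$ of degree $d$ then satisfies $md\ge P\cdot O-l$. Only finitely many $P$ have $P\cdot O$ below a given bound, because $\Lambda$ is positive definite. For a family, the integers $m,l$ chosen at the generic point of $S$ serve on a dense open subset, and we conclude by Noetherian induction.
\end{proof}

Recall that a vector bundle on a smooth curve is ample if and only if all its nonzero quotients have positive degree \cite{Ha}. It follows that a nonsplit extension $0\to\OO\to\mathcal E\to\mathcal A\to0$ with $\mathcal A$ ample is ample. Indeed, if $\mathcal Q\ne0$ is a quotient bundle of $\mathcal E$ of degree at most $0$, then the cokernel of $\OO\to\mathcal Q$ is a quotient of $\mathcal A$ of degree at most $0$. So the cokernel vanishes and $\OO\simeq\mathcal Q$, which splits the extension.

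\begin{prop}\label{prop.vanishing}
Let $\TT=T_Y(-\log C)$. Then $H^1(\TT(-P))=0$ for almost all $P\in\Lambda$. The same holds with $C_1$ in place of $C$.
\end{prop}

\begin{proof}
We divide the proof into three steps.

\smallskip
\noindent\underline{\emph{Step 1.}} $\TT^*$ is ample on a general fiber $F$. The class of the extension
\[
0\longrightarrow\OO_F\longrightarrow\TT^*|_F\longrightarrow\omega_F(C)\longrightarrow0
\]
lies in $H^1(T_F(-C))$. Its image in $H^1(T_F)$ is the Kodaira--Spencer class of $f$, which is nonzero. So the extension does not split, and $\omega_F(C)$ is ample.

\smallskip
\noindent\underline{\emph{Step 2.}} $H^0(\TT(-P)|_F)=0$ for every fiber $F$. Let $s$ be a section of $\TT|_F$ that vanishes at $P\cap F$. Then $df(s)$ is a constant that vanishes at a point, so $s$ is a vector field on the curve $F$. It vanishes at the nodes of $F$ and at $P\cap F$. This forces $s=0$ if $F$ is irreducible, and $s|_{N_i}=0$ if $F=N_i+\Theta_i$. At the two points of $\Theta_i\cap C$ the field $s$ is tangent to both curves, so it vanishes there. Hence $s|_{\Theta_i}$ has four zeros and is also zero.

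As a consequence, for every nonzero binary form $\psi$ of degree $c$, multiplication by $\psi$ from $H^1(\TT(-P))$ to $H^1(\TT(cF-P))$ is injective.

\smallskip
\noindent\underline{\emph{Step 3.}} Let $U\subset H^1(\TT)$ be the subspace of classes that vanish on the generic fiber. They vanish on the complement of finitely many fibers, so some nonzero binary form $\psi$, of degree $c$, kills $U$. Neither $U$ nor $\psi$ depends on $P$. Suppose that $0\ne\xi\in H^1(\TT(-P))$, and let $\xi'$ be its image in $H^1(\TT)$.

If $\xi'\in U$, then $\psi\xi$ is nonzero by Step 2 and comes from $H^0(\TT(cF)|_P)$. By Step 1 and Lemma~\ref{lemma.height}, this group vanishes for almost all $P$.

If $\xi'\notin U$, consider the extension $0\to\OO_Y\to\mathcal G_{\xi'}\to\TT^*\to0$ with class $\xi'$. It does not split on a general fiber, so $\mathcal G_{\xi'}$ is ample there. On the other hand $\xi'|_P=0$, so $\OO_P$ is a quotient of $\mathcal G_{\xi'}|_P$. By Lemma~\ref{lemma.height} with $S=H^1(\TT)\smallsetminus U$, this is impossible for almost all $P$.
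\end{proof}

\subsection{The Kuranishi family}

\begin{theorem}\label{thm.Kuranishi}
For almost all $P\in\Lambda$, the Kuranishi space of $X=X_P$ is smooth of dimension $10$, and the action of $G$ extends to the Kuranishi family. Its general member has a canonical morphism of degree $4$ onto a rational surface.
\end{theorem}

\begin{proof}
Put $C'=t_P(C_1)$ and $D=C+C'+N$.

\smallskip
\noindent\underline{\emph{Step 1.}} $G$ acts trivially on $H^1(T_X)$. By \cite[Section 2]{Ca} or \cite[Section 4]{Pa}, the invariant part of $\widetilde\gamma_*T_{\widetilde X}$ is $T_Y(-\log D)$, and its other three eigensheaves are
\[
T_Y(-\log C)(-L'),\qquad T_Y(-\log C')(-L),\qquad T_Y(-\log N)(-L'') .
\]

Since $L'=P+N$, the first one is the kernel of $\TT(-P)\to\TT(-P)|_N$. The bundle $\TT(-P)|_{N_i}$ is an extension of $\OO(-3)$ by $\OO(1)$, so it has two independent sections. By Proposition~\ref{prop.vanishing}, the first eigensheaf has $h^1\le4$. Applying $t_P^{-1}$, we get the same bound for the second.

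The $H^1$ of the third is dual to $H^1(\Omega_Y(\log N)(M))$. Let $\Delta$ be the set of the twelve singular points of the fibers. The differential of $f$ gives an exact sequence
\[
0\longrightarrow\OO_Y(M-2F)\longrightarrow\Omega_Y(M)\longrightarrow\mathcal I_\Delta(M+F)\longrightarrow0 .
\]
By \eqref{eq.b}, $h^1(M-2F)=h^1(M+F)=0$. The set $\Delta$ meets ten distinct fibers and $M$ is relatively base-point-free. So, by \eqref{eq.b} again, $\Delta$ imposes at least ten conditions on $|M+F|$ when $p(P)$ is large. Hence $h^1(\Omega_Y(M))\le2$. As $M$ is trivial near $N$, the residue sequence gives
\[
H^0(\OO_N)\longrightarrow H^1(\Omega_Y(M))\longrightarrow H^1(\Omega_Y(\log N)(M))\longrightarrow0 .
\]
The first map is injective, because its composition with the restriction to $H^1(\Omega_N)$ is, up to a nonzero constant, the intersection matrix of $N_1,N_2$. So the third eigensheaf has $h^1=0$.

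Thus the non-invariant part of $H^1(T_{\widetilde X})$ has dimension at most $8$. Since $H^0(T_X)=0$, the kernel of the surjection $H^1(T_{\widetilde X})\to H^1(T_X)$ is the sum of the tangent planes at the four blown-up points. It has dimension $8$, and $\sigma_N$ acts on it by $-1$. Therefore $H^1(T_X)=H^1(T_Y(-\log D))$.

\smallskip
\noindent\underline{\emph{Step 2.}} The Kuranishi family. The curves $C,C',N_1,N_2$ are numerically independent and $Y$ is regular, so $H^0(\Omega_Y(\log D))=0$. As $-K_Y$ is effective, duality gives $H^2(T_Y(-\log D))=0$. Also $H^0(T_Y(-\log D))\subset H^0(T_{\widetilde X})=0$. We have $\chi(T_Y)=-10$, and the normal bundles of the four curves have Euler characteristics $1,1,-1,-1$. Hence the deformation space of $(Y,D)$ is smooth of dimension $10$.

The bundles $L,L'$ extend uniquely to the deformations $Y_t$. Taking bidouble covers, we get a family $X_t$ with an action of $G$, whose Kodaira--Spencer map is bijective by Step 1. So this is the Kuranishi family of $X$.

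\smallskip
\noindent\underline{\emph{Step 3.}} The canonical degree. For small $t$, $\omega_{X_t}$ is ample and base-point-free, and $G$ acts on its sections by a character. So the canonical morphism factors through the rational surface $\overline Y_t=X_t/G$. Its image has degree at least $p-2$, where $p=p(P)$, and $K^2=8(p-2)$. Hence the morphism has degree $4$ or $8$, and in the second case the image has minimal degree. Having degree $4$ is an open condition, so it is enough to find a deformation in which it holds.

By Theorem~\ref{thm.MW} (1) we can contract a section disjoint from $N$ to a point $y$ of a surface $Y'$. Then $|-K_{Y'}|$ is a pencil whose only base point is $y$. Let $Y_t$ be the blow-up of $Y'$ at a point $y_t$ that moves in a small disc, with $y_0=y$. Then $h^0(-K_{Y_t})=1$ for $t\ne0$. The curves $N_i$ persist, and so do $C$ and $C'$, whose normal bundles have no $H^1$.

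Suppose that the corresponding $X_t$ all have canonical degree $8$. The total canonical image is flat over the disc, and its general fiber is a surface of minimal degree. Its central fiber contains $W$ and has the same Hilbert polynomial, so it equals $W$. The images then form a smooth family, to which the ruling of $W$ extends. Its pull-back to $Y_t$ is a pencil in the class $-K_{Y_t}$, a contradiction.
\end{proof}

\subsection{Components of the moduli space}\

\noindent Let $\nu(p)$ be the number of solutions of $x_1^2+\dots+x_6^2=2p$ in integers $x_1\ge\dots\ge x_6\ge0$.

\begin{theorem}\label{thm.moduli}
For every sufficiently large $p$, the moduli space of surfaces of general type with $K^2=8p-16$ and $\chi=p+1$ has at least
\[
\nu(p)>p^2/1100
\]
irreducible components with the following properties:
\begin{enumerate}
\item the component has dimension $10$;
\item its general member has a canonical morphism of degree $4$;
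\item it contains a smooth canonical cover of degree $8$ of a smooth rational normal scroll, which lies on no other component.
\end{enumerate}
\end{theorem}

\begin{proof}
If $p$ is large, Theorem~\ref{thm.Kuranishi} applies to every $P$ with $p(P)=p$. So $X_P$ lies on a unique component $\mathcal M_P$, and $\mathcal M_P$ satisfies (1) to (3). We claim that, if $\mathcal M_P=\mathcal M_Q$, then an isometry of $\Lambda$ takes $P$ to $Q$.

In this case $X_P$ and $X_Q$ are fibers of a smooth family of canonically polarized surfaces over a smooth connected curve. The relative automorphism scheme of such a family is finite and unramified. By Theorem~\ref{thm.Kuranishi}, $G$ acts on the family near $X_P$. So, after a finite base change, it acts on the whole family, faithfully on each fiber. It acts on the canonical sections of each fiber by a character. Hence, by Theorem~\ref{thm.eight} (2), it acts on $X_Q$ as the group of the bidouble cover.

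The points whose stabilizer is exactly $\langle\sigma_N\rangle$ form an \'etale multisection. Blow it up and divide by $G$. All stabilizers are now generated by reflections, so we obtain a smooth family of surfaces with smooth families of branch curves. At $X_P$ and at $X_Q$ it gives back $Y$ with the respective branch curves, since in both cases $\sigma_N$ is the only element of $G$ that fixes no curve.

Parallel transport is then an isometry of $\operatorname{Pic}Y$. It fixes $F=-K_Y$, preserves $\{N_1,N_2\}$ and takes $\{\Gamma,t_P(\Gamma)\}$ to $\{\Gamma,t_Q(\Gamma)\}$. It induces an isometry of $\langle F,N_1,N_2\rangle^\perp/\ZZ F$, which is $\Lambda$ with the sign of the form changed. By Lemma~\ref{lemma.conic} (3), this isometry takes $2v_P$ to $\pm2v_Q$. The claim follows.

The isometries of $D_6$ are the $2^6\cdot6!=46080$ signed permutations, so the vectors of square $2p$ form $\nu(p)$ orbits. By Jacobi's formula, the number of vectors of square $n$ in $\ZZ^6$ is
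\[
16\sum_{d\mid n}\varepsilon(n/d)\,d^2-4\sum_{d\mid n}\varepsilon(d)\,d^2 ,
\]
where $\varepsilon$ is the nontrivial character modulo $4$. The first term is at least $16n^2\bigl(1-\sum_{j\ge0}(4j+3)^{-2}\bigr)>13n^2$. If $n$ is even, the second is at most $4n^2\sum_{j\ge1}(2j)^{-2}<2n^2$. Taking $n=2p$ we get $\nu(p)>44p^2/46080>p^2/1100$.
\end{proof}

\section{Quadruple canonical covers of non-ruled surfaces}

\subsection{Enriques surfaces}

\begin{theorem}\label{thm.Enriques}
There is an Enriques surface $W$ that, in suitable embeddings, has canonical covers $X\longrightarrow W$ with group $\ZZ_2^2$ and arbitrarily large $p_g(X)$. They satisfy $q(X)=0$ and $K_X^2=8p_g(X)-8$.
\end{theorem}

\begin{proof}
\noindent\underline{\emph{Step 1.}} The surface $W$. We use the base change construction of Kond\=o (see \cite{HS}). Let $\tau(x,y)=(-x,-y)$ act on $\PP^1\times\PP^1$. Let $b_1,b_2$ be very general linear combinations of $1,x^2,y^2,xy,x^2y^2$. They define smooth curves $B_1,B_2$ of genus $1$, on which $\tau$ acts freely and which meet transversally at eight points. Blowing these up, we get a rational elliptic surface $J$ with sections $E_1,\dots,E_8$. On $J$ the involution $\tau$ is a translation.

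The curves $B_2$ cut out a linear series of dimension $3$ on $B_1$. The divisors whose points differ pairwise by torsion form countably many families of dimension at most $1$. So we may assume that the translation $g$ by $E_1-E_2$ has infinite order.

Let $Z$ be the K3 surface obtained from $J$ by the base change $u^2=b_1/b_2$. The involution $(\tau,u\mapsto-u)$ of $Z$ has no fixed points, and we let $W$ be the quotient. As $g$ commutes with $\tau$, it acts on $W$. The $E_j$ give four disjoint $(-2)$-curves $C_1,\dots,C_4$ on $W$, and we put $C=\sum C_i$. The fiber $u=0$ gives a half-fiber $R$ of the induced elliptic fibration of $W$, with $R\cdot C_i=1$.

The function $b_1$ descends to $W$. Its divisor is $2R+C-2H$, where $H$ comes from the lines $x=\infty$ and $y=\infty$. So $C\sim2L$ with $L=H-R$. The only member of $|C|$ is $C$, which is reduced, so $h^0(K_W+L)=0$. Since $L^2=-2$, Riemann--Roch gives $h^1(K_W+L)=0$. No component of a fiber of $J$ is contracted in $\PP^1\times\PP^1$. Hence $H$, and therefore $L$, has positive degree on every component of a fiber of $W$.

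\smallskip
\noindent\underline{\emph{Step 2.}} The covers. Put $C'=g^m(C)$, $L'=g^m_*L$ and $A=L+L'$. By the height formula \cite{Sh}, the numbers $E_i\cdot g^m(E_j)$ tend to infinity with $m$, and so do the $C_i\cdot g^m(C_j)$. Thus, for large $m$, the curves $C$ and $C'$ have no common component and $A\equiv\frac12(C+C')$ is nef. Moreover $A^2\to\infty$ and $A\cdot R=4$.

We claim that $M=K_W+A$ is very ample once $A^2>32$. Otherwise, by Reider's theorem \cite{Re} and because the intersection form of $W$ is even, there is an effective divisor $E$ with
\[
(A\cdot E,E^2)\in\{(0,-2),(1,0),(2,0)\} .
\]
By the index theorem the Gram determinant of $A,R,E$ is nonnegative, that is,
\[
A^2(R\cdot E)^2\le8(A\cdot E)(R\cdot E)-16E^2 .
\]
Hence $R\cdot E=0$, so $E$ is contained in fibers. Then $A\cdot E>0$ by Step 1, so $E^2=0$. Therefore $E\equiv cR$, where $c=E\cdot C_1$ is a positive integer. This gives $A\cdot E\ge4$, a contradiction.

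We conclude by Proposition~\ref{prop.bidouble} with $N=0$, since $h^0(M)=A^2/2+1$ and $h^1(M)=0$.
\end{proof}

\subsection{The other non-ruled surfaces}\

\noindent The examples in the next proposition need no translations. They come from Beauville's device \cite{Be} of twisting an \'etale double cover of the fibers, and we include them to complete the picture.

\begin{prop}\label{prop.other}
\begin{enumerate}
\item There are canonical covers of a bielliptic surface with group $\ZZ_2^2$ and unbounded $p_g$.
\item There are surfaces with unbounded $p_g$ whose canonical map is birationally a $\ZZ_2^2$-cover of a surface of Kodaira dimension $1$.
\item If the canonical map of a minimal surface $S$ is birationally a $\ZZ_2^2$-cover of a surface of general type with $p_g=0$, then $K_S^2\le256$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), let $W=(E_1\times E_2)/\ZZ_2$, where $\ZZ_2$ acts on the elliptic curve $E_1$ by a translation and on the elliptic curve $E_2$ by $-1$. Let $F_2\simeq E_2$ and $F_1\simeq E_1$ be general fibers of the maps from $W$ to $E_1/\ZZ_2$ and to $\PP^1$, respectively. The bundle $K_W$ is trivial on both. The difference of two reduced double fibers is a $2$-torsion bundle $\eta_2$, nontrivial on $F_2$. A suitable $2$-torsion bundle on $E_1/\ZZ_2$ pulls back to a bundle $\eta_1$, nontrivial on $F_1$.

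Put $L=mF_1+\eta_1$ and $L'=mF_2+\eta_2$, and let $C,C'$ be general in $|2L|,|2L'|$. Restricting to the fibers we see that $h^0(K_W+L)=h^0(K_W+L')=0$. For $m\ge3$, $K_W+L+L'$ is very ample by Reider's theorem and has $2m^2$ independent sections. So Proposition~\ref{prop.bidouble} applies.

\smallskip
For (2), write $[I|J]=\prod_{i\in I}(t-i)\prod_{j\in J}(u-j)$ for nonempty sets of integers $I,J$ of even cardinality. The regular $2$-forms of the double plane defined by $\sqrt{[I|J]}$ are spanned by the $t^ru^s\,dt\wedge du/\sqrt{[I|J]}$ with $0\le r\le|I|/2-2$ and $0\le s\le|J|/2-2$. For $m\ge1$ let
\[
a=[1,2\,|\,1,2,3,4],\qquad b=[2,3,4,5\,|\,1,2],
\]
\[
c=[1,2,4,5\,|\,5,6],\qquad d=[6,\dots,2m+5\,|\,1,3] .
\]
Define $\CC(W)=\CC(t,u,\sqrt a,\sqrt b)$ and $\CC(S)=\CC(W)(\sqrt c,\sqrt d)$. Modulo squares, every nontrivial product of $a,b,c,d$ has $|I|=2$ or $|J|=2$, except $cd$, $acd$, $bcd$ and $abcd$. These four give $p_g(S)=4m+1$, and the ratios of their forms lie in $\CC(W)$.

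One ratio is $t$. The ratio of a form for $cd$ and a form for $bcd$ has square $r(t)(u-2)/(u-1)$, with $r$ a rational function. So the field generated by the ratios contains $t$ and $u$, and hence $\sqrt a$ and $\sqrt b$. Thus the canonical image of $S$ is birational to $W$. Finally, $W$ is birational to the quotient of a product of curves of genus $2$ and $1$ by a diagonal action of $\ZZ_2^2$, faithful on each factor. This quotient has only nodes and the quotient map is \'etale in codimension $1$, so $W$ has Kodaira dimension $1$.

\smallskip
For (3), let $W$ be the minimal model of the image. The group acts on $H^0(K_S)$ by a nontrivial character, so two of the intermediate double covers have $p_g=0$. Their minimal models $Y_1,Y_2$ are of general type, so $K_{Y_i}^2\le9$. Let $B_i\subset W$ be their branch curves.

Let $\epsilon:\widetilde Y_i\to Y_i$ be the blow-up of the isolated fixed points of the involution. The quotient of $\widetilde Y_i$ is smooth, so there is a morphism $\delta:\widetilde Y_i\to W$. The exceptional curves of $\epsilon$ map to $(-2)$-curves of the quotient, and the pull-back of $K_W$ has degree $0$ on these. Since $K_{\widetilde Y_i}-\delta^*K_W$ is effective,
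\[
2K_W^2+K_W\cdot B_i=\delta^*K_W\cdot K_{\widetilde Y_i}=\delta^*K_W\cdot\epsilon^*K_{Y_i}\le K_{Y_i}^2\le9 .
\]
Let $\widetilde S$ be a blow-up of $S$ with a morphism $\pi:\widetilde S\to W$. Then
\[
\pi^*K_W\cdot K_S\le\pi^*K_W\cdot K_{\widetilde S}\le4K_W^2+2K_W\cdot(B_1+B_2)\le36-4K_W^2\le32 .
\]
As $(\pi^*K_W)^2\ge4$, the index theorem gives $K_S^2\le256$.
\end{proof}

\end{document}
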